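# Ground states of the $L^2$-critical pseudo-relativistic Fermi system for every particle number

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $p=-i\nabla$ and $\omega=\sqrt{p^2+1}$ on $L^2(\mathbb R^3)$. A *state* is a finite-rank operator $0\le\gamma\le1$ with range in $H^{1/2}$. Its density is $\rho_\gamma$. Put
$$T(\gamma)=\operatorname{Tr}|p|\gamma,\quad P(\gamma)=\int\rho_\gamma^{4/3},\quad \mathcal F_a(\gamma)=\operatorname{Tr}\omega\gamma-aP(\gamma),\quad \mathcal H_a=T-aP.$$
We write $T(u)$, $P(u)$ when $\gamma=|u\rangle\langle u|$.

Let $\mathcal P_\lambda$ be the set of states of trace $\lambda$ with at most one eigenvalue in $(0,1)$, counted with multiplicity. For an integer $N$, these are the projections of rank $N$. A *ground state* is a minimizer of
$$F_a(\lambda)=\inf_{\mathcal P_\lambda}\mathcal F_a,\qquad F_a(0)=0.$$
By scaling, the energy with rest mass $m$ studied in [CDGW] is $E_a(\lambda)=m(F_a(\lambda)-\lambda)$.

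Let $D_N>0$ be the infimum of $T/P$ over projections of rank $1,\dots,N$. This is the constant $D_{4/3,N}$ of [CDGW] (see §2.1). A projection attaining it is an *optimizer*.

**Previous results.** Chen, Deng, Guo and Wang [CDGW] proved that $F_a(2)$ has a ground state if and only if $a<D_2$, and described the collapse as $a\uparrow D_2$. They remark, without proof, that their existence theorem extends to those $N$ with $D_N<D_{N-1}$. This condition is known for $N=2$ and along an unspecified infinite sequence.

Chen and Yang [CY], following Frank, Gontier and Lewin [FGL], studied the massless problem. Their results give the existence of optimizers, $D_{2N}<D_N$, and that optimizers have rank greater than $N/2$. Gontier, Lewin and Nazar [GLN] proved existence for all $N$ in the non-relativistic model, which is subcritical. Collapse in a trapped Hartree model whose particle number may drop is studied in [LWZ].

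Our first two theorems hold for every $N$, with no assumption on $D_N$.

**Theorem 1.** Let $N\ge1$ and $0<a<D_N$. Then $F_a(N)$ has a ground state, every minimizing sequence is precompact in $H^{1/2}$ up to translations, and
$$F_a(N)<F_a(k)+F_a(N-k)\qquad(k=1,\dots,N-1).$$
For $a>D_N$ we have $F_a(N)=-\infty$.

Convergence of projections means convergence of suitable orthonormal bases of their ranges. Fix $N$, and set $D=D_N$, $\delta=1-a/D$, $d(\gamma)=\operatorname{Tr}|p|^{-1}\gamma$ and
$$\Sigma=\min\{F_D(N-\operatorname{rank}\gamma):\gamma\text{ an optimizer of }D_N\}.$$
Let $d_*$ be the infimum of $d(\gamma)$ over the optimizers that realize $\Sigma$ and have $T(\gamma)=1$.

**Theorem 2.** Let $\gamma_a$ be ground states of $F_a(N)$, and let $a\uparrow D$. We always have $F_D(N)\le\Sigma$.

**(A)** If $F_D(N)$ has a ground state, then $F_a(N)=F_D(N)+O(\delta)$. Up to translations and subsequences, $\gamma_a$ converges to such a ground state.

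**(B)** Otherwise $F_D(N)=\Sigma$, and
$$F_a(N)-\Sigma\sim\sqrt{2d_*\delta},\qquad \varepsilon:=\frac1{DP(\gamma_a)}\sim\frac1{T(\gamma_a)}\sim\sqrt{2\delta/d_*}.$$
Along subsequences, $\gamma_a=\gamma^c+\gamma^o$ is a sum of projections of ranks $k>N/2$ and $N-k$ with the following properties.

- For suitable $y_a$, the rescaled orbitals $\varepsilon^{3/2}u_j(\varepsilon x+y_a)$ of $\gamma^c$ converge in $H^{1/2}\cap L^\infty$ to those of an optimizer attaining $d_*$.
- Up to translations and without rescaling, $\gamma^o$ converges in $H^{1/2}$ to a ground state of $F_D(N-k)$.

If some optimizer has rank $N$, in particular if $D_N<D_{N-1}$, then (B) holds with $k=N$ and $\Sigma=0$.

The case $N=2$ is the result of [CDGW]. We do not decide whether $D_N=D_{N-1}$ ever occurs, and hence whether (A) or $k<N$ occurs at an integer $N$. However, non-existence at the critical coupling is false for general mass.

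**Theorem 3.** There is a nonempty open interval $I\subset(1,2)$ such that, for $\lambda\in I$, the energy $F_a(\lambda)$ is finite exactly when $a\le D_1$, and $F_{D_1}(\lambda)$ has a ground state.

Taking the partial trace over spin shows that $N$ fermions with $n$ spin states have energy $nF_{an^{1/3}}(N/n)$. So Theorem 3 gives systems with spin that have a ground state at critical coupling.

We use the concavity and gluing ideas of [GLN]. Their binding argument needs a lower bound on the tail of the highest occupied orbital. For the nonlocal operator $\omega$ we have such a bound only for the lowest orbital. The main new step is an estimate on the lowest eigenvalue that is uniform in $N$ (Lemma 3). The other new steps are a bound on the interaction of $\gamma^c$ with $\gamma^o$ (§4) and a spectral gap property (Lemma 7).

## 2. Preliminaries

### 2.1 Concavity

The functionals $\mathcal F_a$ and $\mathcal H_a$ are concave, and strictly so along directions that change the density. With $V_\gamma=\frac43a\rho_\gamma^{1/3}\in L^3\cap L^4$,
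$$\mathcal F_a(\gamma')\le\mathcal F_a(\gamma)+\operatorname{Tr}(\omega-V_\gamma)(\gamma'-\gamma),\tag{1}$$
strictly if $\rho_{\gamma'}\ne\rho_\gamma$. The same holds for other kinetic energies.

A state of trace $\lambda$ is a convex combination of elements of $\mathcal P_\lambda$, so $\mathcal F_a(\gamma)\ge F_a(\operatorname{Tr}\gamma)$. Trial states with disjoint supports then show that $F_a$ is subadditive.

A state $\gamma=\sum g_j|e_j\rangle\langle e_j|$ is also the expectation of $\Pi_S=\sum_{j\in S}|e_j\rangle\langle e_j|$, where each $j$ belongs to $S$ independently with probability $g_j$. Thus
$$\mathcal F_a(\gamma)\ge\mathbb E\,\mathcal F_a(\Pi_S),\quad\text{strictly unless $\gamma$ is a projection},\tag{2}$$
and likewise for $\mathcal H_a$. In particular $T\ge D_NP$ on all states of rank at most $N$. We also use
$$\tfrac12\min(s,t)^{4/3}\le(s+t)^{4/3}-s^{4/3}-t^{4/3}\le\tfrac43s^{1/3}t\qquad(s,t\ge0).\tag{3}$$

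### 2.2 The Euler–Lagrange equation

For $u=(1+|x|^2)^{-3}$ we have
$$\|u\|_2^2=\tfrac{7\pi^2}{128},\qquad\|\nabla u\|_2^2=\tfrac{81\pi^2}{256},\qquad P(u)=\tfrac{33\pi^2}{1024}.$$
After normalization, $\|\nabla u\|_2/P(u)<3.324$. Hence $D_1<3.324$. For $a\le D_1$ put
$$c=a/3.324.$$
Dilating $u$ and using Jensen's inequality gives
$$F_a(1)\le\inf_{s>0}\big(\sqrt{1+s^2}-cs\big)=\sqrt{1-c^2}.$$

By (1), a ground state $\gamma$ of $F_a(N)$ minimizes $\operatorname{Tr}(\omega-V_\gamma)\gamma'$ over $\gamma'\in\mathcal P_N$. So it projects onto eigenfunctions $u_j$ for the $N$ lowest eigenvalues $\nu_1\le\dots\le\nu_N$ of $\omega-V_\gamma$. By Perron–Frobenius we may take $u_1>0$. Removing $u_N$ in (1) gives
$$\nu_N\le F_a(N)-F_a(N-1)\le F_a(1)\le\sqrt{1-c^2}.\tag{4}$$
In the same way, an optimizer projects onto the lowest eigenfunctions of $|p|-V_\gamma$, with $a=D_N$, and their eigenvalues are strictly negative.

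### 2.3 Splitting

Let $\gamma_n=\sum_{j\le N}|u_j^n\rangle\langle u_j^n|$ be states with $T(\gamma_n)$ bounded and $\liminf P(\gamma_n)>0$. By Lions' lemma, after translations and extraction, $u_j^n\rightharpoonup u_j$ in $H^{1/2}$, and $\gamma=\sum|u_j\rangle\langle u_j|\neq0$.

Put $v_j^n=u_j^n-u_j$. The Gram matrices and kinetic energies of $(u_j)$ and $(v_j^n)$ add up to those of $(u_j^n)$, up to $o(1)$. So does $P$, by the Brezis–Lieb lemma. In particular $\gamma$ is a state, and so is $\sum|v_j^n\rangle\langle v_j^n|$ after multiplication by $1-o(1)$.

Suppose the $u_j^n$ are orthonormal. After a fixed unitary mixing, the $u_j$ are orthogonal, with $\|u_j\|_2^2=g_j\in[0,1]$. The $v_j^n$ with $g_j=1$ tend to zero in $L^{8/3}$. Orthogonalizing the others gives a state $\gamma_n'$ with eigenvalues $1-g_j$, and
$$\mathcal F_a(\gamma_n)\ge\mathcal F_a(\gamma)+\mathcal F_a(\gamma_n')+\sum_{g_j=1}T(v_j^n)+o(1).\tag{5}$$
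The same holds for $\mathcal H_a$.

### 2.4 Decay and gluing

Put $\theta(\nu)=\sqrt{1-\nu_+^2}$ and $\langle x\rangle=\sqrt{1+|x|^2}$.

**Lemma 1.** Let $0\le V\in L^4$ and $u\in H^{1/2}$ with $\|u\|_2=1$.

(a) Suppose $(\sqrt{p^2+\varepsilon^2}-V)u=-\kappa u$, with $\kappa>0$ and $0\le\varepsilon\le1$. Then $\|u\|_{W^{1,4}}\le C$ and $|u|\le C\langle x\rangle^{-4}$. The constant is uniform in $\varepsilon$ and for $(V,\kappa)$ in compact subsets of $L^4\times(0,\infty)$. If $\varepsilon=0$ and $u>0$, then $u\gtrsim\langle x\rangle^{-4}$.

(b) Suppose $(\omega-V)u=\nu u$ with $\nu<1$, and let $0<\beta<\theta(\nu)<\beta'$. Then $|u|\lesssim e^{-\beta|x|}$. If $u>0$, then $u\gtrsim e^{-\beta'|x|}$.

*Proof.* The kernel of $e^{-t\sqrt{p^2+\varepsilon^2}}$ is [LL, §7.11]
$$\frac{\varepsilon^2t\,K_2(\varepsilon\sqrt{t^2+|x|^2})}{2\pi^2(t^2+|x|^2)}\le\frac{t}{\pi^2(t^2+|x|^2)^2},$$
and the right side is the kernel for $\varepsilon=0$. Integrating in $t$ gives $u=G*(Vu)$ with $G>0$. In case (a), $G\lesssim|x|^{-2}\langle x\rangle^{-2}$, with a matching lower bound if $\varepsilon=0$. In case (b),
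$$e^{-\beta'|x|}\lesssim G\lesssim|x|^{-2}e^{-\beta|x|}$$
for all $\beta<\theta(\nu)<\beta'$, because $\min_{t\ge0}(\sqrt{t^2+|x|^2}-\nu t)=\theta(\nu)|x|$. The lower bounds on $u$ follow.

Since $G\in L^s$ for $1\le s<3/2$, finitely many applications of Young's inequality give $u\in L^\infty$. In (a) the equation then bounds $\omega u$ in $L^4$, because $\omega-\sqrt{p^2+\varepsilon^2}$ maps $L^2$ to $H^1$.

Let $\phi=\langle x\rangle^{-4}$ or $e^{-\beta|x|}$, respectively. For $W\ge0$, Hölder's inequality gives $G*W\le C\|W\|_4$ and $G*(W\phi)\le C\|W\|_4\phi$. Take $W=V1_{|x|>R}$ with $C\|W\|_4\le\frac12$. Iterating $|u|\le C_R\phi+G*(W|u|)$ gives $|u|\le2C_R\phi$. ∎

**Lemma 2** (after [GLN]). Let $\gamma_1,\gamma_2$ be ground states of integer mass for the same $a$, with densities $\rho_1,\rho_2$. Put $\rho_2^y=\rho_2(\cdot-y)$ and $s_y=\int\sqrt{\rho_1\rho_2^y}$. For large $|y|$ there is a projection $\gamma_y$ of rank $\operatorname{rank}\gamma_1+\operatorname{rank}\gamma_2$ with
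$$\mathcal F_a(\gamma_y)\le\mathcal F_a(\gamma_1)+\mathcal F_a(\gamma_2)+Cs_y^2-\frac a2\int\min(\rho_1,\rho_2^y)^{4/3}.$$
The same holds for $\mathcal H_a$ and two optimizers.

*Proof.* Project onto the span of the orbitals of $\gamma_1$ and the translated orbitals of $\gamma_2$. The inverse Gram matrix has diagonal blocks $1+O(s_y^2)$ and off-diagonal blocks $O(s_y)$. The equations give $|\omega u_j|\le C|u_j|$, and likewise for $|p|$. So the mixed kinetic matrix elements are $O(s_y)$, and the kinetic energy is additive up to $O(s_y^2)$. Moreover,
$$|\rho_{\gamma_y}-\rho_1-\rho_2^y|\le Cs_y\sqrt{\rho_1\rho_2^y}+Cs_y^2(\rho_1+\rho_2^y).$$
The densities are bounded, so $P(\gamma_y)=\int(\rho_1+\rho_2^y)^{4/3}+O(s_y^2)$. Now use (3). ∎

## 3. Proof of Theorem 1

By (4), all occupied orbitals decay at rate at least $c$. The next lemma shows that even the lowest one decays at a rate below $3c$.

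**Lemma 3.** For every $N$, every ground state of $F_a(N)$ satisfies $\theta(\nu_1)<3c$.

*Proof.* We may assume $3c\le1$. Define $\xi\in(0,1]$ by $9c^2=\xi(2-\xi)$, and put $\eta=\xi/18$. Let $\Omega=\omega-1$, $V=V_\gamma$, $h=\Omega-V$ and $\mu_j=\nu_j-1$. By (4), $\mu_N\le-c^2/2\le-\eta$. We must show $\mu_1>-\xi$. Write
$$V=b(6\pi^2\rho)^{1/3},\qquad b^2=\frac{(4a/3)^2}{(6\pi^2)^{2/3}}\le0.14366\,\xi(2-\xi).$$

*Step 1: $v:=\|V\|_\infty\le1.38\,\xi$.* Put $\bar v=v-\eta$, which is positive because $-v<\mu_1\le-\eta$. By Trotter's formula, $0\le e^{-th}\le e^{tv}e^{-t\Omega}$ as kernels. Bessel's inequality therefore gives
$$6\pi^2\rho\le6\pi^2e^{-t\eta}\sum_je^{-t\mu_j}|u_j|^2\le e^{t\bar v}\int_0^\infty(2s+s^2)^{3/2}\,te^{-ts}ds.$$
Take $t=2/\bar v$ and use Minkowski's inequality in $L^{3/2}(te^{-ts}ds)$:
$$(6\pi^2\rho)^{2/3}\le e^{4/3}\Big(\Gamma(\tfrac52)^{2/3}\bar v+\tfrac146^{2/3}\bar v^2\Big)\le4.587\bar v+3.132\bar v^2.$$
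Hence, by the arithmetic–geometric mean inequality,
$$v^2\le(2-\xi)\bar v\cdot\xi(0.659+0.45\bar v)\le\frac{(0.9\bar v+0.659\xi)^2}{1.8}.$$
Thus $(\sqrt{1.8}-0.9)v\le0.609\,\xi$, which proves the claim.

*Step 2: a Berezin–Li–Yau argument with weight $u_1^2$.* Put $u=u_1$, $[f]=\int fu^2$ and $\tau=\langle u,\Omega u\rangle=[V]+\mu_1$. Define
$$\mathcal T=\sum_j\langle uu_j,\Omega\,uu_j\rangle,\qquad\Psi(E)=\int(E-\Omega(k))_+\frac{dk}{(2\pi)^3}.$$
Let $\psi_k=ue^{ik\cdot x}$. By Bessel's inequality, $\sum_j|\langle u_j,\psi_k\rangle|^2\le1$. Plancherel's theorem then gives, for every real $E$,
$$\mathcal T\ge E[\rho]-\Psi(E).\tag{6}$$

Let a prime denote evaluation at $x'$. We have $\langle f,\Omega f\rangle=\iint j(x-x')|f-f'|^2$ with a kernel $j\ge0$ [LL, §7.12], and
$$|uf-u'f'|^2=\operatorname{Re}\,\overline{(u^2f-u'^2f')}(f-f')+(u-u')^2\operatorname{Re}\bar ff'.\tag{7}$$
Apply this with $f=u_j$. The equations and $\sum_j|u_ju_j'|\le\|\rho\|_\infty$ give
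$$\mathcal T\le[V\rho]+\sum_j\mu_j[|u_j|^2]+\|\rho\|_\infty\tau.\tag{8}$$

Next, $|\psi_k-\psi_k'|^2=(u-u')^2+uu'|1-e^{ik\cdot(x-x')}|^2$ and $\int u(x)u(x+z)dx\le1$. Hence $\langle\psi_k,h\psi_k\rangle\le\mu_1+\Omega(k)$. The $\mu_j$ are the lowest eigenvalues of $h$, so Jensen's inequality gives
$$\sum_j(\mu_N-\mu_j)[|u_j|^2]=\int\langle\psi_k,(\mu_N-h)_+\psi_k\rangle\frac{dk}{(2\pi)^3}\ge\Psi(\mu_N-\mu_1).\tag{9}$$

*Step 3.* Suppose $\mu_1\le-\xi$. Combine (6), (8) and (9) with $E=2.23\xi+\mu_N$. Since $\Psi$ is nondecreasing and convex, and $\mu_N\le-\eta$,
$$[(2.23\xi-V)V^3]-v^3\tau\le6\pi^2b^3\big(\Psi(2.23\xi-\eta)-\Psi(\xi-\eta)\big).\tag{10}$$
For $s\ge0$ we have $\xi(2-\xi)s(2+s)\le(\xi+s)^2$, and therefore
$$6\pi^2b^3\Psi'(s)=(b^2s(2+s))^{3/2}\le0.14366^{3/2}(\xi+s)^3.$$
So the right side of (10) is at most
$$\tfrac14\,0.14366^{3/2}\big((3.23-\tfrac1{18})^4-(2-\tfrac1{18})^4\big)\xi^4<1.19\,\xi^4.$$

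On the left, $0\le\tau\le[V]-\xi$ and $v^3\le2.63\,\xi^3$. So the left side is at least $\xi^4[g(V/\xi-1)]$, where
$$g(s)=(1.23-s)(1+s)^3-2.63s=1.23+s(0.06+0.69s-1.77s^2-s^3).$$
On $[-1,0]$ we have $g\ge1.23+0.06s+0.69s^2>1.22$. On $[0,0.38]$ the cubic factor is concave and positive at both ends, so $g\ge1.23$. This contradicts (10). ∎

**Lemma 4.** If $k,l\ge1$ are integers and $F_a(k)$, $F_a(l)$ have ground states, then $F_a(k+l)<F_a(k)+F_a(l)$.

*Proof.* Let $\rho_1,\rho_2$ be their densities, and put
$$\alpha_i=\sup\{\beta:e^{2\beta|x|}\rho_i\in L^1\}.$$
By (4) and Lemma 1, $c\le\alpha_i\le1$. Assume $\alpha:=\alpha_1\le\alpha_2$. By Cauchy–Schwarz, $s_y\le e^{-(\alpha-o(1))|y|}$.

Each orbital satisfies $u=\omega^{-1}(V+\nu)u$, and $\omega^{-1}$ has a positive kernel. Hence $|u|\le C\omega^{-2}|u|$. The kernel of $\omega^{-2}$ is $e^{-|x|}/(4\pi|x|)$, so Cauchy–Schwarz gives the pointwise bound
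$$\rho_1(x)\le e^{-(2\alpha-o(1))|x|}.$$
By the definition of $\alpha$, there are unit balls $B_n$ with centres $|z_n|\to\infty$ such that
$$\int_{B_n}\rho_1\ge e^{-(2\alpha+o(1))|z_n|}.$$

By Lemmas 1 and 3, $\rho_2\gtrsim e^{-2\beta|x|}$ for some $\beta<3c\le3\alpha$. Take $y=(1+\alpha/\beta)z_n$. On $B_n$ we have $\rho_2^y\gtrsim e^{-2\alpha|z_n|}\ge e^{-o(|z_n|)}\rho_1$. Hölder's inequality gives
$$\int\min(\rho_1,\rho_2^y)^{4/3}\ge e^{-(8\alpha/3+o(1))|z_n|},$$
whereas $s_y^2\le e^{-(2\alpha(1+\alpha/\beta)-o(1))|z_n|}$. Since $\alpha/\beta>1/3$, Lemma 2 finishes the proof. ∎

**Proposition 5.** For $0<a\le D_N$, every minimizing sequence of $F_a(N)$ with $T$ bounded is precompact in $H^{1/2}$ up to translations.

*Proof.* Since $F_a(N)\le NF_a(1)<N$, we have $\liminf P(\gamma_n)>0$. Apply §2.3, and use (2) for $\gamma$ and $\gamma_n'$ with complementary random sets. This gives
$$F_a(N)\ge\mathbb E\big(\mathcal F_a(\Pi_S)+F_a(N-|S|)\big)\ge F_a(N).$$
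So equality holds throughout. Thus $\gamma$ is a projection of some rank $k\ge1$, it is a ground state, and $F_a(N)=F_a(k)+F_a(N-k)$. Also $\gamma_n'$ is a bounded minimizing sequence of $F_a(N-k)$.

If $k<N$, repeat the argument with $\gamma_n'$. We get a ground state of rank $l\ge1$ with
$$F_a(N)=F_a(k)+F_a(l)+F_a(N-k-l).$$
This contradicts Lemma 4 and subadditivity. So $k=N$, and (5) gives strong convergence. ∎

For $a<D_N$, minimizing sequences are bounded because $\mathcal F_a\ge(1-a/D_N)T$. Proposition 5 and Lemma 4 then give existence, compactness and strict binding. For $a>D_N$, concentrate a projection of rank at most $N$ with $\mathcal H_a<0$ and use subadditivity. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

The next lemma is essentially known [CDGW, CY]. We prove it in the form we need.

**Lemma 6.** The constant $D=D_N$ is attained. If an optimizer has rank $k<N$, then $D_{N-k}>D$, and so $k>N/2$.

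Let $\gamma_n$ be projections of rank at most $N$ with $DP(\gamma_n)=1$ and $\mathcal H_D(\gamma_n)\to0$. Up to translations and extraction, their orbitals converge strongly in $\dot H^{1/2}$ and weakly in $L^2$ to functions $w_j$ such that $\sum|w_j\rangle\langle w_j|$ is an optimizer.

*Proof.* For such a sequence, (5) gives $\mathcal H_D(\gamma)=0$ and $\mathcal H_D(\gamma_n')\to0$. By (2), $\gamma$ is a projection. So every $D_N$ is attained.

Suppose an optimizer has rank $k$ and $D_{N-k}=D$. Glue it to an optimizer of $D_{N-k}$. Both densities are comparable to $\langle x\rangle^{-8}$. In Lemma 2 the error is $O(|y|^{-8})$, and the gain is at least of order $|y|^{3-32/3}=|y|^{-23/3}$. This gives a projection of rank at most $N$ with $\mathcal H_D<0$, a contradiction.

Finally, let $k=\operatorname{rank}\gamma$. Then $\gamma_n'$ has rank at most $N-k$, so $\mathcal H_D(\gamma_n')\to0$ forces $T(\gamma_n')\to0$. With (5), this gives the convergence. ∎

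**Upper bound.** For an optimizer of rank $k$ with $T=1$, Cauchy–Schwarz and Lemma 1 give $k^2\le d(\gamma)<\infty$. Dilate it and use $\omega\le|p|+1/(2|p|)$. This gives $F_a(k)\le\sqrt{2d(\gamma)\delta}$. By Lemma 6 and Theorem 1, $F_D(N-k)$ is attained, so $F_a(N-k)\le F_D(N-k)+C\delta$. Hence, for $a\le D$,
$$F_a(N)\le\Sigma+\sqrt{2d_*\delta}+C\delta.\tag{11}$$

The function $a\mapsto F_a(N)$ is nonincreasing and upper semicontinuous. Thus $F_a(N)\to F_D(N)$, and $(\gamma_a)$ is minimizing for $F_D(N)$.

**Case (A).** If $\gamma_D$ is a ground state, then
$$F_D(N)+\delta DP(\gamma_a)\le F_a(N)\le F_D(N)+\delta DP(\gamma_D).$$
So $P(\gamma_a)$ and $T(\gamma_a)$ are bounded, and Proposition 5 applies.

**Case (B).** By Proposition 5, $T(\gamma_a)\to\infty$. Since $0\le\mathcal H_D(\gamma_a)\le N$, we have $\varepsilon\to0$ and $\varepsilon T(\gamma_a)\to1$.

*Step 1: the collapsing part.* Apply Lemma 6 to the rescaled eigenfunctions $w_j^a=\varepsilon^{3/2}u_j(\varepsilon\cdot+y_a)$. We obtain an optimizer $\gamma_*=\sum|w_j\rangle\langle w_j|$ of some rank $k$, with $T(\gamma_*)=1$. The rescaled potentials converge in $L^4$ to $V_*=\frac43D\rho_{\gamma_*}^{1/3}$.

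Let $H_*=|p|-V_*$. Then $\varepsilon\nu_j\to\lambda_j:=\langle w_j,H_*w_j\rangle$, and the limit of the equation is $H_*w_j=\lambda_jw_j$. The operator $H_*$ is negative definite on the range of $\gamma_*$. So for each $j$, either $w_j=0$, or $\lambda_j<0$ and $\|w_j\|_2=1$.

Exactly $k$ orbitals are of the second type. Let $\gamma^c$ project onto the corresponding $u_j$, and put $\gamma^o=\gamma_a-\gamma^c$. These $k$ rescaled orbitals converge in $H^{1/2}$. By Lemma 1(a) they are bounded by $C\langle x\rangle^{-4}$. They are also bounded in $W^{1,4}$, so they converge uniformly. By Fatou's lemma,
$$\mathcal F_D(\gamma^c)\ge\operatorname{Tr}(\omega-|p|)\gamma^c\ge\tfrac\varepsilon2\big(d(\gamma_*)-o(1)\big).\tag{12}$$

Steps 2 and 3 are needed only if $k<N$.

*Step 2: no zero modes.* We claim that $1-|p|^{-1}V_*$ is invertible on $L^s$ for $s=6$ and $s=12$. By the Hardy–Littlewood–Sobolev inequality, $|p|^{-1}W$ has norm at most $C\|W\|_3$ on $L^s$. Approximating $W$ by test functions shows that it is compact. So it suffices to exclude a kernel.

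Suppose $0\ne\phi=|p|^{-1}V_*\phi\in L^s$. Since $V_*\lesssim\langle x\rangle^{-8/3}$, we have $V_*\phi\in L^{6/5}\cap L^2$. Hence $\phi\in H^1$, $H_*\phi=0$, and $\phi$ is orthogonal to the range of $\gamma_*$. Normalize $\phi$. The strict form of (1) gives $\mathcal H_D(\gamma_*+|\phi\rangle\langle\phi|)<0$. This is impossible, since $k+1\le N$.

*Step 3: the interaction.* Let $V=V_{\gamma_a}$, $V_c=V_{\gamma^c}$ and $\tau=1+T(\gamma^o)$. After rescaling, $V_c\to V_*$ in $L^3$. By Step 2 and scale invariance, $(1-|p|^{-1}V_c)^{-1}$ is uniformly bounded on $L^6$ and $L^{12}$.

An eigenfunction $u$ in $\gamma^o$, with eigenvalue $\nu$, solves
$$(|p|-V_c)u=f,\qquad f=(V-V_c+\nu)u-(\omega-|p|)u.$$
Hence $\|u\|_6\le C\|f\|_2$ and $\|u\|_{12}\le C\|f\|_{12/5}$. The terms of $f$ are controlled as follows:

- $0\le V-V_c\le V_{\gamma^o}$, so $\|V-V_c\|_4\le C\tau^{1/4}$.
- $1>\nu\ge-\|V\|_3\|u\|_3^2\ge-C\tau$.
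- $(\omega-|p|)u$ is bounded in $H^1$.

Interpolating between $L^2$ and $L^6$ gives $\|u\|_6\le C(\tau+\tau^{1/4}\|u\|_6^{3/4})$, so $\|u\|_6\le C\tau$. Then
$$\|u\|_{12}\le C\big(1+\tau^{1/4}\|u\|_6+\tau\|u\|_6^{1/4}\big)\le C\tau^{5/4}.$$
The uniform decay in Step 1 gives $\|V_c\|_{6/5}\le C\varepsilon^{3/2}$. So $\int V_c\rho_{\gamma^o}\le C\varepsilon^{3/2}\tau^{5/2}$, and (3) yields
$$\mathcal F_D(\gamma_a)\ge\mathcal F_D(\gamma^c)+\mathcal F_D(\gamma^o)-C(\varepsilon\tau)^{3/2}\tau.\tag{13}$$
By Step 1, $\varepsilon\tau\to0$. Also $\mathcal F_D(\gamma^o)\ge(1-D/D_{N-k})(\tau-1)$, and $D_{N-k}>D$. The left side of (13) is bounded, so $\tau$ is bounded. The error in (13) is therefore $O(\varepsilon^{3/2})$.

*Step 4: conclusion.* Since $F_a(N)=\mathcal F_D(\gamma_a)+\delta/\varepsilon$, we obtain from (12) and (13)
$$F_a(N)\ge\mathcal F_D(\gamma^o)+\frac\delta\varepsilon+\frac\varepsilon2\big(d(\gamma_*)-o(1)\big),\qquad\mathcal F_D(\gamma^o)\ge F_D(N-k)\ge\Sigma.$$
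Compare this with (11). First, $\mathcal F_D(\gamma^o)\to F_D(N-k)=\Sigma$. So Proposition 5 applies to $\gamma^o$, and $d(\gamma_*)\ge d_*$. Next, the arithmetic–geometric mean inequality forces $d(\gamma_*)=d_*$, $\varepsilon\sim\sqrt{2\delta/d_*}$ and $F_a(N)-\Sigma\sim\sqrt{2d_*\delta}$. These asymptotics do not depend on the subsequence.

Finally, suppose some optimizer has rank $N$. Then $F_D(N)=\Sigma=0$. This is not attained, because $\mathcal F_D>\mathcal H_D\ge0$. For an optimizer of rank $k<N$, the value $F_D(N-k)$ is attained and hence positive. So $k=N$ in (B). ∎

## 5. Proof of Theorem 3

From now on $a=D=D_1$, and we drop this subscript. By [FLS], the one-particle optimizer $q$ is unique up to symmetries and can be taken positive, radial and decreasing. Let $V=\frac43Dq^{2/3}$.

### 5.1 A gap property

The analogue of the next lemma for the cubic Schrödinger equation was proved by different methods; see [CHS].

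**Lemma 7.** There is $c_1>0$ such that $T(\phi)-\int V|\phi|^2\ge c_1T(\phi)$ for all $\phi\in\dot H^{1/2}$ with $\int q\phi=0$.

*Proof.* It suffices to show that the compact operator $K=V^{1/2}|p|^{-1}V^{1/2}$ has only one eigenvalue $\ge1$. Indeed, the form $|p|-V$ is then not $\le0$ on any two-dimensional space. Since $q$ is an eigenfunction with negative eigenvalue, the form is strictly positive on $q^\perp$. Compactness gives $c_1$.

Dilate so that $T(q)=3$, and put $Q=V^{3/2}$, $M=\int Q^2=(4D/3)^3$ and $r=|x|$. Then
$$(|p|+1)Q=VQ,\qquad T(Q)=3M,\qquad\int V^4=4M.$$
For the trial function $u=(1+r^2)^{-7/4}$ we have
$$\|u\|_2^2=\frac{8\pi}{15},\qquad\frac{T(u)}{\|u\|_2^2}=\frac{6\,\Gamma(9/4)^2}{7\,\Gamma(7/4)^2},\qquad P(u)=\frac{\pi^{3/2}\Gamma(19/6)}{\Gamma(14/3)}.$$
This gives $D<2.921$, hence $M<6\pi^2=3S^3$. Here $S=(2\pi^2)^{1/3}$ is the sharp constant in $T(f)\ge S\|f\|_3^2$ [LL, §8.4].

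*Step 1: angular momentum $l\ge1$.* Let $f=r^{-1}v(\log r)Y_l$, with $Y_l$ a normalized spherical harmonic. The Mellin diagonalization of $|p|$ [Y] reads
$$T(f)=\int\sigma_l(s)|\hat v(s)|^2ds,\qquad\sigma_0=s\coth\tfrac{\pi s}2,\qquad\sigma_l\sigma_{l+1}=(l+1)^2+s^2.$$
From $\cosh\frac{\pi s}2\ge1+s^2$ and $|\tanh t|\le\min(1,|t|)$ we get $2+s^2\le\sigma_1^2\le5+s^2$. Hence $\sigma_2^2\ge2+s^2$. Since $\sigma_{l+2}\ge\sigma_l$, we have $\int\sigma_l^{-3}\le1$ for all $l\ge1$.

Also $\int(rV)^3d\log r=M/4\pi$. The Hölder and Hausdorff–Young inequalities give
$$\int V|f|^2\le\Big(\frac M{8\pi^2}\Big)^{1/3}T(f)\le(3/4)^{1/3}T(f).$$
So only radial functions remain.

*Step 2: localization of $V$.* Let $\bar r$ and $\sigma^2$ be the mean and variance of $r$ under the probability density $V^4/(4M)$. We claim
$$0.281\le\bar r\le0.61,\qquad\sigma^2\le0.0825.\tag{14}$$

Since $V$ decreases, $rV\le(3M/4\pi)^{1/3}<2.42$. This gives $\bar r\le0.61$.

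Hölder's inequality gives $4M(R-\bar r)\le\|(R-r)_+\|_9\,(\int Q^3)^{8/9}$, and Sobolev's inequality gives $\int Q^3\le(3M/S)^{3/2}$. Therefore
$$\bar r\ge R-\tfrac94R^{4/3}(8910\pi)^{-1/9}.$$
The choice $R=9/8$ gives $\bar r\ge0.281$.

For the variance, note that $Q$ minimizes $\langle f,(|p|+1)f\rangle/\|f\|_{8/3}^2$. The second variation gives $|p|+1-V\ge\frac23V$ on functions orthogonal to $VQ$. Apply this to $(r-\bar r)Q$, truncating $r$ first, and use (7). The angular mean of $|x-x'|^{-4}$ is $(r^2-r'^2)^{-2}$. With $t=\log r$ and $g(t)=r^2Q(r)$, we get
$$\tfrac83M\sigma^2\le\frac1{2\pi^2}\iint\frac{QQ'(r-r')^2}{|x-x'|^4}=2\iint g(t)g(t')\operatorname{sech}^2\tfrac{t-t'}2\,dt\,dt'.$$
The sharp Young inequality on $\mathbb R$ with three exponents $3/2$ has constant $\sqrt3/2$ [LL, §4.2]. Thus
$$\tfrac83M\sigma^2\le\sqrt3\,\pi^{2/3}\Big(\frac1{4\pi}\int Q^{3/2}\Big)^{4/3}.\tag{15}$$
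The Stroock–Varopoulos inequality $(s^{3/4}-t^{3/4})^2\le\frac98(s-t)(s^{1/2}-t^{1/2})$, followed by the Sobolev and Hölder inequalities, gives
$$\int Q^{13/6}-\int Q^{3/2}=\langle Q^{1/2},|p|Q\rangle\ge\tfrac89S\|Q^{3/4}\|_3^2\ge\tfrac89\,3^{-1/3}\int Q^{13/6}.$$
By Hölder's inequality again, $\int Q^{13/6}\le\sqrt2M$. Hence $\int Q^{3/2}\le0.543M$, and (15) gives $\sigma^2\le0.0825$.

*Step 3: radial functions.* Use the stereographic projection $r=L\tan(\vartheta/2)$ onto $S^3$, with volume element $J^3dx$, where $J=2L/(L^2+r^2)$. Then $K$ becomes $U^{1/2}A^{-1}U^{1/2}$ with $U=V/J$. The operator $A$ has eigenvalue $n$ on $\sin n\vartheta/\sin\vartheta$, for $n\ge1$ [B].

Remove the rank-one term $n=1$, and use $\|U^{1/2}BU^{1/2}\|^4\le\operatorname{Tr}U^2B^4U^2$ for $B\ge0$. The second radial eigenvalue $\kappa$ of $K$ then satisfies
$$\kappa^4\le\frac1{2\pi^2}\int V^4J^{-1}w\,dx,\qquad w=\sum_{n\ge2}\frac{\sin^2n\vartheta}{n^4\sin^2\vartheta}=\frac{\vartheta^2(\pi-\vartheta)^2}{6\sin^2\vartheta}-1.$$
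The function $w$ is convex in $s=\sin\vartheta$. Indeed, $\arccos^2s=\sum_{n\ge1}a_n(1-s)^n$ with $a_n>0$, so
$$\frac{\vartheta(\pi-\vartheta)}{s}=\frac{\pi^2/4-\arccos^2s}s=\sum_na_n\sum_{i=0}^{n-1}(1-s)^i$$
is positive and convex. Comparing $w$ with its chord gives $w\le0.645-0.63\sin\vartheta$.

Now $\sin\vartheta=rJ$. Choosing $L^2=\bar r^2+\sigma^2$, we obtain
$$\kappa^4\le12\big(0.645\sqrt{\bar r^2+0.0825}-0.63\,\bar r\big).$$
The right side is convex in $\bar r$ and is below $0.99$ at both ends of the range in (14). So $\kappa<1$. ∎

### 5.2 Ground states at critical coupling

Let $\lambda_c$ be the largest number such that $\mathcal H\ge0$ on all states of trace at most $\lambda_c$. Lemma 6 gives $D_2<D_1$, so $1\le\lambda_c<2$.

For a state of trace $t\le1$ we have $DP\le t^{1/3}T$. Jensen's inequality gives $\operatorname{Tr}\omega\gamma\ge\sqrt{t^2+T^2}$. Hence
$$\mathcal H\ge(1-t^{1/3})T,\qquad F(t)\ge t\sqrt{1-t^{2/3}}.\tag{16}$$

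**Lemma 8.** There is $c_0>0$ with the following property. Let $\gamma_n\in\mathcal P_{1+t_n}$ with $t_n>0$ and $1+t_n\to\lambda\le\lambda_c$. Suppose $DP(\gamma_n)=1$ and $\limsup\mathcal H(\gamma_n)\le0$. Let $0\le\varepsilon_n\to0$. Then one of the following holds.

(i) $\lambda=\lambda_c>1$, and $\mathcal H$ vanishes at a state of trace $\lambda_c$.

(ii) Along a subsequence, $\operatorname{Tr}\sqrt{p^2+\varepsilon_n^2}\,\gamma_n-DP(\gamma_n)\ge c_0t_n\varepsilon_n$.

*Proof.* Split as in §2.3. The limit $\gamma\ne0$ has $\mathcal H(\gamma)=0$, and $\mathcal H$ of the remainder tends to zero. By (16), $\operatorname{Tr}\gamma\ge1$. So the remainder has limiting trace below $1$, and (16) shows that its kinetic energy tends to zero.

If $1<\operatorname{Tr}\gamma<\lambda_c$, we could vary a fractional eigenvalue of $\gamma$ in both directions, and strict concavity would give $\mathcal H<0$. So either (i) holds or $\operatorname{Tr}\gamma=1$.

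In the latter case, strict concavity gives $\rho_\gamma=q^2$ for a one-particle optimizer $q$. Then $V_{\gamma_n}\to V$ in $L^4$. Let $w_n>0$ be the normalized ground state of
$$h_n=\sqrt{p^2+\varepsilon_n^2}-V_{\gamma_n}.$$
It converges to $q$ in $H^{1/2}$, and in $L^{3/2}$ by Lemma 1(a).

Choose a unit vector $v_n\perp w_n$ in the range of $\gamma_n$, and put
$$\tilde\gamma_n=|w_n\rangle\langle w_n|+t_n|v_n\rangle\langle v_n|.$$
Since $\gamma_n-t_n|v_n\rangle\langle v_n|$ is nonnegative with trace $1$, we have $\operatorname{Tr}h_n\tilde\gamma_n\le\operatorname{Tr}h_n\gamma_n$. The essential spectrum of $h_n$ starts at $\varepsilon_n$. So, replacing $v_n$ if necessary by a unit vector in $w_n^\perp$ of lower energy, we may assume $\limsup\langle v_n,h_nv_n\rangle\le0$. Then $v_n$ is bounded in $H^{1/2}$, and Lemma 7 gives $s_n:=T(v_n)\to0$.

By (1), it suffices to prove (ii) for $\tilde\gamma_n$. Along a subsequence, $\phi_n=v_n/\sqrt{s_n}\rightharpoonup\phi$ in $\dot H^{1/2}$, with $\int q\phi=0$. Moreover,
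$$\tfrac43D\int w_n^{2/3}|\phi_n|^2\to\int V|\phi|^2.$$
Apply $DP(f)\le\|f\|_2^{2/3}T(f)$ to $f=v_n-\sqrt{s_n}\chi$, with $\chi\in C_c^\infty$. Since $P(\sqrt{s_n}\chi)=o(s_n)$, letting $\chi\to\phi$ in $\dot H^{1/2}$ gives
$$\limsup DP(v_n)/s_n\le1-T(\phi).$$
By (3), Lemma 7 and $T(w_n)\ge DP(w_n)$,
$$\frac{\mathcal H(\tilde\gamma_n)}{t_ns_n}\ge c_1T(\phi)+\big(1-(\lambda_c-1)^{1/3}\big)(1-T(\phi))-o(1)\ge c_0$$
for large $n$, with a fixed $c_0\in(0,1)$. By Jensen's inequality, the left side of (ii) for $\tilde\gamma_n$ is at least
$$t_n\big(c_0s_n+\sqrt{s_n^2+\varepsilon_n^2}-s_n\big)\ge c_0t_n\varepsilon_n.\qquad∎$$

*Proof of Theorem 3.* By the definition of $\lambda_c$ and concavity, there are $\gamma_n\in\mathcal P_{\lambda_n}$ with $\lambda_n\downarrow\lambda_c$ and $\mathcal H(\gamma_n)<0$. Rescale them and apply Lemma 8 with $\varepsilon_n=0$. Alternative (ii) is impossible, so $\lambda_c>1$. Concentrating the state in (i) gives $F(\lambda_c)=0$.

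The function $F$ is nonnegative, upper semicontinuous and concave on each of $[0,1]$ and $[1,\lambda_c]$. So it is continuous there, and it is nonincreasing on some interval $[\lambda_0,\lambda_c]$ with $1\le\lambda_0<\lambda_c$. For $\lambda<\lambda_c$ close to $\lambda_c$, we claim
$$F(\lambda)<c_0(\lambda-1),\qquad F(\lambda)<F(\lambda-t)+F(t)\quad(0<t\le\lambda/2).\tag{17}$$
The first inequality holds because $F(\lambda)\to0$. If $\lambda-t\ge\lambda_0$, the second follows from monotonicity and (16). Otherwise $t$ stays in a compact subset of $(0,1)$, where (16) bounds $F(t)$ away from zero.

Take a minimizing sequence for such a $\lambda$. If $T(\gamma_n)\to\infty$ along a subsequence, rescale by $\varepsilon_n=1/(DP(\gamma_n))$. Lemma 8(ii) then gives $F(\lambda)\ge c_0(\lambda-1)$, contradicting (17). So the sequence is bounded.

Since $F(\lambda)<\lambda$, §2.3 applies. The second inequality in (17) excludes loss of mass. Hence the orbitals converge in $L^2$ up to translations, and the limit is a ground state.

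For $a>D_1$, subadditivity gives $F_a(\lambda)=-\infty$. ∎
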